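\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{que}[equation]{Question}

\begin{document}

\title[Stable Cremona equivalence of real bodies]{A connected real body
is stably Cremona equivalent to a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a compact subset of $\R^n$ defined by polynomial
inequalities in general position. We show that, up to Cremona
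transformations and fibrations in intervals, $B$ is determined by the
number of its connected components.

We deduce a version of Comessatti's rationality criterion for the
hypersurfaces $Q_k\colon y_1^2+\dots+y_k^2=f(x_1,\dots,x_n)$, in every
dimension. If $\{f\geq0\}$ is compact with nonsingular boundary, then it
is connected if and only if each inclusion $Q_k\subset Q_K$ factors
rationally through an affine space once $K$ is large enough. In general
one cannot take $K=k$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{region} of $\R^n$ is a nonempty set of the form
$$
U=\{x\in\R^n\mid f_1(x)>0,\dots,f_r(x)>0\},
$$
where the $f_i$ are real polynomials and $n,r\geq0$. We ask how much of
the topology of $U$ survives birational changes of coordinates, when one
is free to add variables. Two definitions are needed to state the
problem.

Two regions of $\R^n$ are \emph{Cremona equivalent} if a birational
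transformation of $\R^n$ maps one onto the other, outside proper
algebraic subsets. A \emph{band} over $U$ is a region
\begin{equation}\label{eq:band}
U'=\{(x,t)\in U\times\R\mid P_1(x,t)>0,\dots,P_s(x,t)>0\}
\end{equation}
whose fiber over a general point $x\in U$ is an interval containing
$c(x)$, for some rational function $c$. Here, \emph{general} means
outside a proper algebraic subset, and the interval may be unbounded.
\emph{Stable Cremona equivalence}, denoted by $\sim$, is the equivalence
relation generated by Cremona equivalence and by passing from a region to
a band over it.

We call the system $(f_1,\dots,f_r)$ \emph{regular} if the set
$B=\{f_1\geq0,\dots,f_r\geq0\}$ is compact and nonempty, and if for every
$x\in B$ there is a vector $v$ with $d_xf_i(v)>0$ for all $i$ such that
$f_i(x)=0$. We then call $B$ a \emph{body}. Two bodies are stably Cremona
equivalent if the corresponding regions are. Here are some examples of
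bodies:
\begin{itemize}
\item a closed ball, or a convex polytope with nonempty interior,
\item a nonempty compact set $\{f\geq0\}$, where $0$ is a regular value
of $f$, and
\item in particular, a suitable tubular neighborhood of any compact
$C^\infty$ submanifold of $\R^n$.
\end{itemize}
Every finite complex is homotopy equivalent to a body.

The motivation comes from surfaces. Comessatti proved that a smooth
projective geometrically rational real surface is rational if and only if
its real locus is nonempty and connected \cite{Co}. This is the point of
departure of Huisman and Mangolte \cite{HM}, who prove that the
automorphism groups of these surfaces are $n$-transitive, and recover
their classification by topological type \cite{BH}.

In higher dimension, connectedness does not imply rationality, even for
equations as simple as $y_1^2+y_2^2=f(x_1,x_2)$; see \cite{BW}, and
\cite{CTP,BP,CPS} for recent work on the question. On the topological
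side, Nash had conjectured that every compact connected manifold has a
rational model \cite{Na}. For smooth projective models this fails in
dimension~$2$, by Comessatti, and in dimension~$3$, by Koll\'ar
\cite{Ko1}. What is true is the following statement, proved in
dimension~$3$ in \cite{AK,BM}.

\begin{theo}[Mikhalkin \cite{Mi}]
Two compact connected $C^\infty$ manifolds of the same dimension are
related by a sequence of blow-ups and blow-downs along $C^\infty$
submanifolds.\qed
\end{theo}

This theorem does not produce birational maps. Its centers are not
algebraic, and there are manifolds with homology classes that are
algebraic in no model \cite{BD}. Our main result is a birational
statement of the same kind.

\begin{theo}\label{th:main}
Two bodies, of arbitrary dimensions, are stably Cremona equivalent if and
only if they have the same number of connected components. In particular,
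a connected body is stably Cremona equivalent to a point.
\end{theo}

One may compare this with the stable equivalence used in universality
theorems of Mn\"ev type \cite{RZ}. That relation also allows projections
with convex fibers, but it only allows birational maps that are
homeomorphisms, and it preserves the homotopy type.

The proof has three steps. We first show that the class of a body depends
only on its homotopy type (Theorem~\ref{th:homotopy}), so that $\sim$
becomes a relation between finite complexes. We then realize one operation
that changes the homotopy type (Theorem~\ref{th:circle}). It inserts a
circle over a part of the complex. Finally, we prove by homotopy theory
that this single operation allows one to attach a cell along any sphere
that is homologous to zero modulo~$2$ (Theorem~\ref{th:cell}). Such cells
turn every connected complex into a skeleton of a product of
Eilenberg--Mac\,Lane spaces, up to a bouquet of spheres, and that skeleton
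can be built from a point in the same way. Mikhalkin's theorem is not
used.

In Section~\ref{se:squares} we apply Theorem~\ref{th:main} to rationality.
For $f\in\R[x_1,\dots,x_n]$, let $Q_k$ be the affine variety over $\R$
defined by
$$
y_1^2+\dots+y_k^2=f(x_1,\dots,x_n).
$$
For $K\geq k$ we embed $Q_k$ in $Q_K$ by setting the new coordinates equal
to $0$.

\begin{theo}\label{th:squares}
Suppose that $W=\{f\geq0\}$ is compact and nonempty, and that $0$ is a
regular value of $f\colon\R^n\to\R$. The following conditions are
equivalent.
\begin{enumerate}
\item The set $W$ is connected.
\item For every $k\geq1$ there are integers $K\geq k$ and $N$, and
rational maps over $\R$
$$
Q_k\overset{s}{\dashrightarrow}\A^N\overset{h}{\dashrightarrow}Q_K,
$$
such that $h\circ s$ is defined and is the inclusion.
\end{enumerate}
\end{theo}

With $K=k$, condition (2) would say that $Q_k$ is retract rational. Thus
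the increasing union of the $Q_k$ is retract rational, in the sense of
(2), exactly when its real locus is connected. For $n=1$, Comessatti's
theorem says that $Q_2$ is rational exactly in that case. If $W$ is a
tubular neighborhood of a compact connected manifold $M$, then $Q_k(\R)$
is a sphere bundle over $M$, and the union of the $Q_k(\R)$ is homotopy
equivalent to $M$. So there is no topological obstruction of the kind
found by Comessatti and Koll\'ar in the limit.

The passage to the limit is necessary. When $W$ is a plane annulus, $Q_k$
can fail to be retract rational for infinitely many $k$
(Proposition~\ref{pr:annulus}). In particular, our results do not settle
the following finite-dimensional form of Nash's problem.

\begin{que}
Let $M$ be a compact connected $C^\infty$ manifold of arbitrary dimension.
Is some product of $M$ with spheres the real locus of a smooth projective
rational variety?
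\end{que}

\section{The stable class of a finite complex}

We allow rational functions in the inequalities that define a region,
since $p/q>0$ can be rewritten as $pq>0$. The first two lemmas supply all
the Cremona transformations that we need.

\begin{lem}\label{le:star}
Let $U$ and $U'\subset U\times\R^m$ be regions. Suppose that there is a
rational map $c$ such that, for general $x\in U$, the fiber $U'_x$
contains $c(x)$ and is star-shaped with respect to it. Then $U'\sim U$.
\end{lem}

\begin{proof}
Write the fiber coordinate as $c(x)+t\,(1,u)$, with $u\in\R^{m-1}$. This
substitution is birational, and it turns $U'$ into a band over
$U\times\R^{m-1}$. The latter is obtained from $U$ by successive bands.
\end{proof}

\begin{lem}\label{le:discs}
Let $U$ be a region. For $j=1,2$ let
$$
q_j(x,z)=\alpha_j(x)|z|^2+\Re(\beta_j(x)z)+\gamma_j(x),\qquad z\in\C,
$$
where $\alpha_j,\gamma_j\in\R(x)$ and $\beta_j\in\C(x)$. Suppose that
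there is $c\in\C(x)$ with $q_j(x,c(x))>0$ for $j=1,2$ and general
$x\in U$. Then
$$
\{(x,z)\in U\times\C\mid q_1>0,\ q_2>0\}\sim U.
$$
\end{lem}

\begin{proof}
Put $\zeta=1/(z-c)$. Then
$|\zeta|^2q_j=q_j(x,c)\,(|\zeta-b_j|^2-r_j)$ for some $b_j\in\C(x)$ and
$r_j\in\R(x)$. Let $e=b_2-b_1$ if $b_1\neq b_2$, and $e=1$ otherwise. Make
the birational substitution $\zeta=b_1+e\,(u+i/t)$, with $u$ and $t$ real.
The two inequalities take the form $g_j(x,u)\,t^2<|e|^2$, with $g_j$
rational. For fixed $(x,u)$ they define an interval containing $0$. We
obtain a band over $U\times\R$.
\end{proof}

The definition of a regular system makes sense for $C^\infty$ functions on
$\R^n$. In the rest of this section we allow such functions in the
definition of a body. Let $f=(f_1,\dots,f_r)$ be a regular system, and let
$D$ be a closed ball whose interior contains the body of $f$. For a system
of polynomials $p=(p_1,\dots,p_r)$, let $U_p$ be the set of interior
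points of $D$ at which all $p_i$ are positive.

\begin{lem}\label{le:close}
If $p$ and $q$ are sufficiently close to $f$ in $C^2(D)$, then
$U_p\sim U_q$.
\end{lem}

\begin{proof}
By a partition of unity, polynomial approximation and compactness, there
are $\kappa>0$ and a polynomial vector field $v$, with $|v|<1$ on $D$,
having the following property. If $x\in D$ satisfies $f_i(x)\geq-\kappa$
for all $i$, then $x$ is interior to $D$ and
\begin{equation}\label{eq:inward}
d_xf_i(v(x))\geq\kappa\quad\text{whenever}\quad f_i(x)\leq\kappa.
\end{equation}
Let $\eps>0$ be small, and suppose that $p$ and $q$ are within $\eps^2$ of
$f$. The Hessians of all these functions are bounded on $D$ by a constant
$\Lambda$ independent of $\eps$. Put
$$
C=\{(a,b)\in U_p\times U_q\mid |a-b|<\eps\}.
$$
Let $a\in U_p$ and $c=a+\eps v(a)$. The ball of radius $\eps$ around $a$
lies in $D$, and \eqref{eq:inward} gives $q_i(c)\geq\kappa\eps/2$ for all
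$i$. If $(a,b)\in C$ and $0\leq t\leq1$, then
$$
q_i((1-t)c+tb)\geq(1-t)q_i(c)+t\,q_i(b)-2\Lambda\eps^2t(1-t)>0,
$$
provided that $4\Lambda\eps<\kappa$. So the fiber of $C$ over $a$ is
star-shaped with respect to $c$, and $C\sim U_p$ by Lemma~\ref{le:star}.
By symmetry $C\sim U_q$.
\end{proof}

We define the \emph{class} of $f$ to be the class of these regions $U_p$.
It does not depend on $D$, and it is the class of the region of $f$ when
the $f_i$ are polynomials. It is constant in a smooth family of regular
systems whose bodies stay in a fixed ball. It does not change if we omit
an inequality that holds strictly on the body defined by the others.

We call a body \emph{smooth} if it is defined by a regular system with
$r=1$. Two defining functions of a smooth body can be joined by a segment.
Hence its class depends only on the set, and is invariant under isotopies
of $\R^n$.

\begin{lem}\label{le:smooth}
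Every body $B$ deformation retracts onto a smooth body of the same class.
\end{lem}

\begin{proof}
Let $g_s=s-\sum_ie^{-\lambda f_i}$, where $1/2\leq s\leq r+1$ and
$\lambda$ is large. At a point of $B$ where $g_{1/2}\leq0$, some term
$e^{-\lambda f_i}$ is at least $1/(2r)$. By \eqref{eq:inward}, at such a
point
$$
dg_s(v)\geq\lambda\Bigl(\frac{\kappa}{2r}-O(e^{-\lambda\kappa})\Bigr)>0.
$$
So the systems $(f_1,\dots,f_r,g_s)$ are regular. For $s=r+1$ we may omit
$g_s$, and for $s=1/2$ we may omit all the $f_i$. The flow of $v$ retracts
$B$ onto $\{g_{1/2}\geq0\}$.
\end{proof}

\begin{theo}\label{th:homotopy}
Homotopy equivalent bodies have the same class.
\end{theo}

\begin{proof}
By Lemma~\ref{le:discs}, multiplying a body by the annulus
$1\leq|z|\leq2$ does not change its class. It makes every homotopy
equivalence simple, by the product formula for Whitehead torsion
\cite{KS}. Using Lemma~\ref{le:smooth} and polynomial approximation, we
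may therefore assume that the bodies are smooth, say
$W=\{f\geq0\}\subset\R^n$ and $W'=\{f'\geq0\}\subset\R^{n'}$ with $f,f'$
polynomials. We may also assume that there is a polynomial map $h$ sending
$W$ into the interior of $W'$ by a simple homotopy equivalence.

In $\R^n\times\R^{n'}\times\R^6$ consider the smooth bodies
$$
V=\{|y-h(x)|^2+|z|^2\leq\eps f(x)\},\qquad
V'=\{|x|^2+|z|^2\leq\eps^{-1}f'(y)\}.
$$
By Lemma~\ref{le:star}, $V\sim W$ and $V'\sim W'$. For small $\eps$, the
body $V$ lies in the interior of $V'$, and the inclusion is a simple
homotopy equivalence.

We argue on each component. The fibers of $V\to W$ and $V'\to W'$ over
interior points are balls of dimension at least $6$. Hence the inclusions
$\partial V\subset V$ and $\partial V'\subset V'$ induce isomorphisms on
$\pi_1$. Van Kampen's theorem, excision in the universal covers and
duality show that the closure of $V'\setminus V$ is an $h$-cobordism. Its
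torsion is that of $V\subset V'$, which is zero. By the $s$-cobordism
theorem it is a collar. So $V$ and $V'$ are isotopic, and have the same
class.
\end{proof}

For nonempty finite CW complexes $K$ and $K'$, we now write $K\sim K'$ if
bodies homotopy equivalent to $K$ and $K'$ have the same class.

Let $m\geq1$, and let $\RP^1\subset\RP^m$ be the line
$v_2=\dots=v_m=0$. Put
$$
\omega(v)=\frac{(v_0+iv_1)^2}{v_0^2+v_1^2}\in S^1\subset\C.
$$
This function is defined near $\RP^1$, and it identifies $\RP^1$ with
$S^1$.

\begin{theo}\label{th:circle}
Let $K_1\supset K_0\subset K_2\supset K_3$ be finite complexes, with $K_0$
nonempty. Let $\rho\colon K_2\to\RP^m$ be a continuous map with
$\rho(K_0)\subset\RP^1$, and let $\theta=\omega\circ\rho\colon K_0\to S^1$.
Put
$$
K=K_1\cup_{K_0}K_2,\qquad
K'=K_1\cup_{K_0}\bigl(K_2\times S^1\,\cup\,K_3\times D^2\bigr),
$$
where, in $K'$, a point $\xi\in K_0$ is identified with
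$(\xi,\theta(\xi))$. Then $K'\sim K$.
\end{theo}

\begin{proof}
We construct a body $W\simeq K$, and over it a family of discs with one
moving hole, whose total space is homotopy equivalent to $K'$.

We may assume that the $K_j$ are polyhedra in some $\R^q$. Choose smooth
regular neighborhoods $N_j$, with $N_0$ interior to $N_1$ and $N_2$, and
$N_3$ interior to $N_2$. After a homotopy, $\rho$ is smooth on a
neighborhood of $N_2$ and maps $N_0$ into $\RP^1$. Extend $\theta$ from
$N_0$ to a smooth function $\R^q\to\C$. Let $W\subset\R^q\times\R$ be the
smooth body obtained by slightly rounding the corners of
$$
N_3\times[-4,-1]\ \cup\ N_2\times[-1,0]\ \cup\ N_0\times[0,9]\ \cup\
N_1\times[9,10].
$$
Then $W\simeq K$. We denote its points by $x=(\xi,\tau)$. Choose smooth
functions $r\leq1$ and $\ell\geq0$ of $\tau$ such that
\begin{itemize}
\item $r'>0$ on $[-4,-2)$, $r(-3)=0$, $r=1$ on $[-2,6]$, and $r<0$ for
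$\tau\geq7$,
\item $\ell=0$ outside $[1,8]$, $\ell'>0$ on $(1,5)$, and $\ell=4$ on
$[5,7]$.
\end{itemize}
Put $a(x)=-\ell(\tau)\theta(\xi)$ and
$$
B=\{(x,z)\in W\times\C\mid |z|^2\leq4,\ |z-a(x)|^2\geq r(\tau)\}.
$$
We check that $B$ is a body homotopy equivalent to $K'$ by cutting it into
four pieces.

For $\tau\leq-2$ it is, up to the rounding, the product of $N_3$ and the
set of $(\tau,z)$ with $r(\tau)\leq|z|^2\leq4$. That set is contractible,
as one sees by decreasing $\tau$. The system is regular there because
$r'(-3)\neq0$. For $-2\leq\tau\leq1$ we have the product of a piece of $W$
with an annulus, which is homotopy equivalent to $K_2\times S^1$. Together
these two pieces give $K_2\times S^1\cup K_3\times D^2$. For $\tau\geq5$
the last inequality is strict, and the piece is homotopy equivalent to
$K_1$.

For $1\leq\tau\leq5$ put $w=z/\theta(\xi)$. The piece becomes
$N_0\times\Sigma$, where
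$$
\Sigma=\{(\tau,w)\mid |w|\leq2,\ |w+\ell(\tau)|\geq1\}.
$$
The two circles are tangent only for $\ell=1$ and $\ell=3$, where
$\ell'\neq0$. So the system is regular here too. If we use $\ell$ as a
coordinate, $\Sigma$ is a solid cylinder from which a convex tunnel has
been removed. The tunnel meets the boundary of the cylinder in two
disjoint discs, one in the bottom and one in the side. By radial
projection from a point of the tunnel, $\Sigma$ retracts onto a sphere with
two holes. Hence the inclusion of the bottom annulus $\{\tau=1\}$ in
$\Sigma$ is a homotopy equivalence. The top disc $\{\tau=5\}$ is joined to
it by the segment $w=3/2$. Therefore this piece attaches $K_1$ to
$K_2\times S^1$ along the graph of $\theta$, and $B\simeq K'$.

Replace $a$, $r$ and the defining function of $W$ by close polynomial
approximations. By Lemma~\ref{le:discs}, it remains to find a rational
section $c$ of the resulting family. For a general real symmetric matrix
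$P$ of size $m+1$, put
$$
\sigma(P)=\sum_\lambda\lambda\,\omega(v_\lambda),
$$
where $\lambda$ runs over the eigenvalues of $P$, and $v_\lambda$ is a
corresponding real eigenvector. The adjugate matrix $A$ of $\lambda-P$ is
proportional to $v_\lambda v_\lambda^T$, so that
$$
\omega(v_\lambda)=\frac{A_{00}-A_{11}+2iA_{01}}{A_{00}+A_{11}}.
$$
Being symmetric in the eigenvalues, $\sigma$ is a rational function of
$P$. Although it is not continuous, it satisfies
$|\sigma(P)|\leq\sum|\lambda|$ wherever it is defined.

Let $\Pi(\xi)$ be the orthogonal projection onto the line $\rho(\xi)$. Let
$\psi(\tau)\in[0,1]$ be continuous, equal to $1$ for $\tau\leq5$ and to
$0$ for $\tau\geq6$. Choose a symmetric polynomial matrix $P(x)$ within
$\eta$ of $\psi(\tau)\Pi(\xi)$ near $W$. After adding a small constant
matrix, the rational function $c(x)=\frac32\sigma(P(x))$ is defined. At a
general point of a small neighborhood of $W$ we have
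\begin{itemize}
\item $|c|\leq\frac32+O(\eta)$,
\item $|c|=\frac32+O(\eta)$ if $\tau\leq5$, because one eigenvalue is
close to $1$ and the others are close to $0$, and
\item $c=\frac32\theta(\xi)+O(\eta)$ if $1\leq\tau\leq5$, because $\omega$
is smooth near $\RP^1$.
\end{itemize}
For small $\eta$ it follows that $|c|^2<4$ and $|c-a|^2>r$, with a uniform
margin. These inequalities persist for the polynomial approximations.
\end{proof}

\section{Classification of bodies}

In this section, homology and cohomology have coefficients in $\F_2$.

Let $(N,A)$ and $(N',A)$ be finite CW pairs, with $A$ nonempty. We write
$(N,A)\approx(N',A)$ if
$$
K\cup_g(B\times N)\sim K\cup_g(B\times N')
$$
for all nonempty finite complexes $B$ and $K$ and all maps
$g\colon B\times A\to K$. This depends only on homotopy types relative to
$A$. We say that $(N,A)$ is \emph{negligible} if $(N,A)\approx(A,A)$. The
following properties will be used constantly.
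\begin{enumerate}
\item[(a)] If $(N,A)$ is negligible, so is $(K\cup_g(B\times N),K)$.
\item[(b)] If $A\subset A'\subset N$ and $(N,A')$ is negligible, then
$(N,A)\approx(A',A)$.
\item[(c)] In Theorem~\ref{th:circle} we have $(K',A)\approx(K,A)$ for
every nonempty subcomplex $A$ of $K_1$.
\end{enumerate}
The first two follow from the definition. For the third, apply
Theorem~\ref{th:circle} to the complexes $B\times K_j$, after adding the
mapping cylinder of $g$ to $B\times K_1$. We denote a base point by $*$.

\begin{lem}\label{le:kill}
Let $(A',A)$ be negligible, and let $\alpha\colon S^{d-1}\to A$, with
$d\geq1$, be a map that is null-homotopic in $A'$. Then
$(A\cup_\alpha e^d,A)$ is negligible.
\end{lem}

\begin{proof}
Apply (c) with $K_2=D^{d-1}$, $K_3=\partial D^{d-1}$, $K_0=K_1=\{0\}$ and
$\rho$ constant. Then $K$ is contractible and $K'=S^d$. So $(S^d,*)$ is
negligible. Now $A'\cup_\alpha e^d\simeq A'\vee S^d$ relative to $A'$, and
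(a) and (b) give
$$
(A\cup_\alpha e^d,A)\approx(A'\cup_\alpha e^d,A)\approx(A',A)\approx(A,A).
$$
\end{proof}

The next lemma changes the circle that is collapsed, as do the
d\'echirures of \cite{BM} and the flops of \cite{Ko2} in dimension~$3$.

\begin{lem}\label{le:shear}
Let $m$ be odd. If $(\RP^m/\RP^1,*)$ is negligible, then $(\RP^m,\RP^1)$
is negligible.
\end{lem}

\begin{proof}
Identify $\R^{m+1}$ with $\C^{(m+1)/2}$, and let $u\in S^1$ act on $\RP^m$
as multiplication by $\sqrt u$. The orbit of $p=(1:0:\dots:0)$ is $\RP^1$,
and $\omega(u\cdot p)=u$. Let $\Gamma\subset\RP^m\times S^1$ be the graph
of $\omega$ over $\RP^1$. The homeomorphism
$(\xi,u)\mapsto(u^{-1}\cdot\xi,u)$ maps $\Gamma$ onto $\{p\}\times S^1$.

We apply (c) three times, always with $K_2=\RP^m$. First take $K_0=\RP^1$,
$K_1$ a disc with boundary $K_0$, $K_3=\emptyset$ and $\rho=\mathrm{id}$.
Then $K\simeq\RP^m/\RP^1$, and the homeomorphism above identifies $K'$
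with
$$
Y=\RP^m\times S^1\ \cup\ \{p\}\times D^2.
$$
Next take $K_0=K_1=K_3=\{p\}$ and $\rho$ constant. Then $K=\RP^m$ and
$K'=Y$. Hence
$$
(\RP^m,*)\approx(Y,*)\approx(\RP^m/\RP^1,*),
$$
and $(\RP^m,p)$ is negligible. By (a), so is
$(\RP^m\times S^1,\{p\}\times S^1)$, and therefore so is
$(\RP^m\times S^1,\Gamma)$.

Finally take $K_0=K_1=\RP^1$, $K_3=\emptyset$ and $\rho=\mathrm{id}$. This
gives $(\RP^m,\RP^1)\approx(\RP^m\times S^1,\Gamma)$.
\end{proof}

We say that a connected CW complex $X$ has \emph{property $E_m$} if, for
every finite complex $B$, every map $B\times\RP^1\to X$ extends to
$B\times\RP^m$.

\begin{lem}\label{le:products}
Let $X$ have property $E_m$, with $m\geq2$. Then the groups $\pi_p(X)$ are
$\F_2$-vector spaces on which $\pi_1(X)$ acts trivially. Moreover, every
map $S^{n_1}\vee\dots\vee S^{n_r}\to X$, with all $n_i\geq1$, extends to
$S^{n_1}\times\dots\times S^{n_r}$.
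\end{lem}

\begin{proof}
Every loop in $\Map(B,X)$ extends to $\RP^2$. So the fundamental group of
each component of $\Map(B,X)$ has exponent at most $2$, and is abelian.
The first assertion follows by taking for $B$ a point or $S^{p-1}$.

Let $Y$ be a component of $\Map(B,X)$. The Whitehead product of two
classes in $\pi_p(Y)$ and $\pi_q(Y)$ vanishes if their adjoints commute in
the group of based homotopy classes $[S^{p-1}\times S^{q-1},\Omega Y]$.
That group embeds in the fundamental group of a component of
$\Map(S^{p-1}\times S^{q-1}\times B,X)$, so it is abelian. Hence every map
$B\times(S^p\vee S^q)\to X$ extends to $B\times S^p\times S^q$.

It suffices now to show that a map $S\vee S^q\to X$ extends to
$S\times S^q$, when $S$ is a product of spheres. Write $S=S'\times S^p$.
Extend over $S'\times S^q$ by induction, and apply the preceding paragraph
with $B=S'$.
\end{proof}

\begin{lem}\label{le:hurewicz}
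Let $X$ have property $E_m$, with $m\geq3$.
\begin{enumerate}
\item The Hurewicz map $\pi_p(X)\to H_p(X)$ is injective for $p<m$.
\item If $X$ is simply connected, it is also injective for $p=m$, and
every map $\RP^{m+1}/\RP^1\to X$ extends to $\RP^{m+2}/\RP^1$.
\end{enumerate}
\end{lem}

\begin{proof}
Injectivity for $p=1$ follows from Lemma~\ref{le:products}. Let $p\geq2$,
suppose that injectivity holds in degrees less than $p$, and put $d=p+1$.
Splittings of the Hurewicz maps define a map
$$
u\colon X\to G=\prod_{i<p}K(\pi_i(X),i)
$$
that is an isomorphism on $\pi_i$ for $i<p$. By Lemma~\ref{le:products}
and the relative Hurewicz theorem, $H_d(G,X)=\pi_p(X)$. We get an exact
sequence
\begin{equation}\label{eq:exact}
H_d(X)\to H_d(G)\to\pi_p(X)\to H_p(X).
\end{equation}
So injectivity in degree $p$ can fail only if there is a nonzero class
$\kappa\in H^d(G)$ with $u^*\kappa=0$. We study such a class.

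Choose bases $\beta_j\in\pi_{n_j}(X)$ of the groups $\pi_i(X)$, $i<p$. Let
$\iota_j\in H^{n_j}(G)$ be the corresponding fundamental classes. We
recall two facts from \cite{Se}; see also \cite[Chapter~1]{Sc}. In both,
$I$ is an admissible sequence.
\begin{itemize}
\item The products of distinct classes $\Sq^I\iota_j$, with $I$ of excess
at most $n_j$, form a basis of the cohomology of a finite product of
spaces $K(\F_2,n_j)$.
\item The elements $\Sq^I(t_1\cdots t_n)$, with $I$ of excess at most $n$,
are linearly independent in $H^*((\RP^\infty)^n)=\F_2[t_1,\dots,t_n]$.
\end{itemize}
Since $G$ is, up to homotopy, a filtered union of such finite products,
$\kappa$ is a possibly infinite sum of basis elements. Define the
\emph{weight} of a basis element to be the sum of the $n_j$ over its
factors. Let $w$ be the largest weight occurring in $\kappa$. Among the
terms of weight $w$, choose one, say $\mu$, with the least number $l$ of
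factors.

For each index $j$ occurring in $\mu$, take $l$ copies of the sphere
$S^{n_j}$, mapped to $X$ by $\beta_j$. By Lemma~\ref{le:products}, these
maps extend to the product of all the spheres. Compose with maps
$(\RP^1)^{n_j}\to S^{n_j}$ of degree one, and use property $E_m$ on one
factor after the other. We obtain a map
$$
\Phi\colon(\RP^m)^N\to X.
$$
The variables $t_1,\dots,t_N$ are divided into \emph{blocks}, one for each
sphere. Let $s_b$ be the product of the variables in the block $b$. Lift
$\Phi^*u^*\iota_j$ to a homogeneous polynomial
$P_j\in\F_2[t_1,\dots,t_N]$. Only finitely many $P_j$ are nonzero. The
square-free part of $P_j$ is its restriction to $(\RP^1)^N$. It is the sum
of the $s_b$ over the blocks belonging to $\beta_j$, plus products of two
or more distinct $s_b$. Since $u^*\kappa=0$, substitution of $P_j$ for
$\iota_j$ gives
\begin{equation}\label{eq:ideal}
\kappa(P)\in(t_1^{m+1},\dots,t_N^{m+1}).
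\end{equation}

Let $\Delta$ be the sum of the monomials of $\kappa(P)$ that involve
exactly $w$ variables, forming exactly $l$ blocks. Steenrod operations do
not change the set of variables of a monomial. So a monomial with $w$
variables can come only from a term of $\kappa$ of weight $w$, and from
square-free monomials of the $P_j$ with disjoint sets of variables. Such a
term has at least $l$ factors, and each factor contributes at least one
block. Consequently, $\Delta$ is the sum of the products
$$
\Sq^{I_1}(s_{b_1})\cdots\Sq^{I_l}(s_{b_l}),
$$
where $\Sq^{I_1}\iota_{j_1}\cdots\Sq^{I_l}\iota_{j_l}$ runs over the terms
of $\kappa$ of weight $w$ with $l$ factors, and $b_1,\dots,b_l$ are
distinct blocks belonging to $\beta_{j_1},\dots,\beta_{j_l}$. These
products are linearly independent, by the second fact above, and $\mu$
contributes at least one of them. So $\Delta\neq0$.

By \eqref{eq:ideal}, every monomial of $\Delta$ has an exponent at least
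$m+1$. Hence
$$
d\geq m+w.
$$
We have $w\geq1$, and $w\geq2$ if $X$ is simply connected. The two
injectivity statements follow by induction on $p$.

For the last statement, let $X$ be simply connected and take $d=m+2$. Any
$\kappa$ as above has $w=2$. So $\kappa=\sum\vartheta_j\iota_j$, where
$n_j=2$ and the $\vartheta_j$ are Steenrod operations. If
$\vartheta_j\iota_j\neq0$, choose $\mu$ among its terms. Then
$\Delta=\vartheta_j(t_1t_2)$ is symmetric, and it must be
$t_1^{m+1}t_2+t_1t_2^{m+1}$. Setting $t_1=t_2=t$ gives
$\vartheta_j(t^2)=0$. Thus $\kappa$ pulls back to zero under every map
$\RP^d\to G$.

Now let $g\colon\RP^{d-1}/\RP^1\to X$ be given. Since $\pi_{d-1}(G)=0$,
the map $u\circ g$ extends to $\RP^d/\RP^1$. The image of the top cell in
$H_d(G)$ is annihilated by every $\kappa$ with $u^*\kappa=0$, so it comes
from $H_d(X)$. Its image in $\pi_p(X)$ under \eqref{eq:exact} is therefore
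zero. That image is the obstruction to extending $g$.
\end{proof}

\begin{theo}\label{th:cell}
Let $A$ be a finite connected complex, and let $\alpha\colon S^p\to A$,
with $p\geq1$, be a map whose class in $H_p(A)$ is zero. Then
$(A\cup_\alpha e^{p+1},A)$ is negligible.
\end{theo}

\begin{proof}
Suppose that $(\RP^m,\RP^1)$ is negligible for some $m\geq3$. Starting
from any finite connected complex $A$, we form a sequence
$A=A_0\subset A_1\subset\cdots$, where $A_{i+1}$ is obtained from $A_i$ by
attaching a product $B\times\RP^m$ along $B\times\RP^1$. There are
countably many homotopy types of finite complexes, and countably many
homotopy classes of maps between two of them. So we can arrange that the
union $\widehat A$ has property $E_m$. It is simply connected if $A$ is.
Each pair $(A_i,A)$ is negligible. By Lemma~\ref{le:kill} and compactness,
\begin{equation}\label{eq:hat}
(A\cup_\alpha e^{p+1},A)\text{ is negligible if $\alpha$ is
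null-homotopic in }\widehat A.
\end{equation}

We prove by induction that $(\RP^m,\RP^1)$ is negligible for all odd
$m\geq3$. For $m=3$ this follows from Lemmas~\ref{le:kill}
and~\ref{le:shear}, since $\RP^3/\RP^1\simeq S^2\vee S^3$. Suppose that it
holds for $m$. For $2\leq d\leq m+2$, the complex $\RP^d/\RP^1$ is
obtained from the simply connected complex $A=\RP^{d-1}/\RP^1$ by
attaching one cell, along a sphere homologous to zero. By
Lemma~\ref{le:hurewicz}(2), that sphere is null-homotopic in $\widehat A$.
So $(\RP^{m+2}/\RP^1,*)$ is negligible, by \eqref{eq:hat} and (b).
Lemma~\ref{le:shear} completes the induction.

The theorem follows from \eqref{eq:hat} and Lemma~\ref{le:hurewicz}(1), by
taking $m>p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first show that $(K,*)$ is negligible for every finite connected
complex $K$. Fix $N\geq\max(3,\dim K)$. For $p=1,\dots,N-1$ in turn, attach
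$(p+1)$-cells that kill the kernel of $\pi_p\to H_p$. Finitely many cells
suffice. Indeed, for $p=1$ the kernel has finite index. Afterwards the
fundamental group is finite, so the homotopy groups are finitely
generated. We obtain a finite complex $K^+$ of dimension at most $N$ whose
Hurewicz maps are injective in degrees less than $N$. The pair $(K^+,K)$
is negligible by Theorem~\ref{th:cell}.

There is an $N$-connected map from $K^+$ to a finite product $G$ of spaces
$K(\F_2,i)$, with $i<N$. Each of these spaces has a CW structure of finite
type with one vertex and with zero cellular differential modulo $2$. For
$i=1$ take $\RP^\infty$. For $i\geq2$ use \cite[Proposition~4C.1]{Ha} and
the fact that the reduced integral homology groups are finite $2$-groups.
The product $G$ then has such a structure too. By Lemma~\ref{le:kill} and
Theorem~\ref{th:cell}, its $N$-skeleton gives a negligible pair $(G^N,*)$.

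The complexes $K^+$ and $G^N$ have dimension at most $N$, and the same
Postnikov section in degrees less than $N$. By a theorem of Whitehead
\cite[Theorem~14]{Wh}, they become homotopy equivalent after forming
bouquets with finitely many $N$-spheres. Hence
$(K,*)\approx(K^+,*)\approx(G^N,*)$, and $(K,*)$ is negligible.

Applying this to each component, we see that a body with $m$ components
has the class of the complex consisting of $m$ points.

It remains to see that $m$ is an invariant. Call a rational function $g$ a
\emph{unit} on a region $U$ if $g$ and $1/g$ are bounded at the general
points of $U$. Let $S(U)$ be the group of signs of units, two sign
functions being identified if they agree at general points. It is
invariant under Cremona equivalence. Let $U'$ be a band over $U$, and let
$g$ be a unit on $U'$. Then $g$ has constant sign on a general fiber, and
has neither a zero nor a pole along the hypersurface $t=c(x)$. So
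$g(x,c(x))$ is a unit on $U$ with the same sign, and $S(U')=S(U)$.

If $g$ is a unit written in lowest terms, its numerator and denominator
vanish in $U$ only in codimension at least $2$. Hence its sign is constant
on each component of $U$. If $U$ is the region of a body with $m$
components, then $U$ has $m$ components, with disjoint compact closures.
By polynomial approximation every choice of signs occurs. So $S(U)$ has
order $2^m$.
\end{proof}

\section{Comessatti's criterion for sums of squares}\label{se:squares}

All field extensions in this section are finitely generated. An extension
is \emph{rational} if it is purely transcendental, and \emph{unirational}
if it is contained in a rational one. If $S/F$ is regular, we denote by
$E\cdot_FS$ the fraction field of $E\otimes_FS$.

Let $U=\{f_1>0,\dots,f_r>0\}$ be a region of $\R^n$, and let
$F=\R(x_1,\dots,x_n)$. An extension $E/F$ is \emph{$U$-positive} if every
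$f_i$ is a sum of squares in $E$. Equivalently, the $f_i$ are positive for
every ordering of $E$. By the Tarski--Seidenberg principle, this depends
only on $U$ outside a proper algebraic subset \cite{BCR}.

We say that $U$ has the \emph{lifting property} if, for every $U$-positive
extension $E/F$, there is a regular $U$-positive extension $S/F$ such that
$S$ is rational over $\R$ and $E\cdot_FS$ is unirational over $E$. A point
has this property, with $S=\R$, and the property is invariant under
Cremona equivalence.

\begin{lem}\label{le:lifting}
Let $U'$ be a band over $U$. Then $U'$ has the lifting property if and
only if $U$ has it.
\end{lem}

\begin{proof}
We use the notation \eqref{eq:band}, and put $F'=F(t)$. After a
translation of $t$, we may assume that $c=0$. Let $P\in F[t]$ be the
square-free part of $P_1\cdots P_s$, and let $d$ be its degree. Note that
$P(0)\neq0$. Consider a real closed field containing $F'$ in which the
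$f_i$ are positive. By the Tarski--Seidenberg principle, in that field
\begin{equation}\label{eq:roots}
\text{all }P_j(x,t)>0\iff 1-t/\alpha>0\text{ for every root $\alpha$ of }P.
\end{equation}

Suppose that $U'$ has the lifting property, and let $E/F$ be $U$-positive.
Write $P/P(0)=1+b_1t+\dots+b_dt^d$, and put $\delta=1/(2+\sum b_i^2)$. By
Cauchy's bound, $|\alpha|\geq\delta$ for every root $\alpha$ of $P$ in a
real closed extension of $F$. Embed $F'$ in the rational extension
$E'=E(\tau)$ by $t=\delta\tau/(1+\tau^2)$. By \eqref{eq:roots}, $E'$ is
$U'$-positive. Let $S'/F'$ be given by the lifting property for $E'$. Then
$S'/F$ is regular and $U$-positive. Since $t$ is transcendental over $E$,
the field $E\cdot_FS'$ is contained in $E'\cdot_{F'}S'$. So it is
unirational over $E$, and $U$ has the lifting property.

Conversely, suppose that $U$ has the lifting property, and let $E/F'$ be
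$U'$-positive. It is also $U$-positive, so we have a corresponding
extension $S/F$. If $d=0$, the extension $S(t)$ of $F'$ does what is
required. Assume $d>0$. Let $L$ be the \'etale $F$-algebra $F[T]/(P(T))$,
and let $\alpha\in L$ be the class of $T$. By \eqref{eq:roots}, the
invertible element $1-t/\alpha$ is totally positive in each factor of
$L\otimes_FE$. Hence it is a sum of $l$ squares, where we take $l$ to be a
power of $2$ with $l\geq\max(2,d)$. Let $\phi$ be the sum of $l$ squares,
and let $\langle\ ,\ \rangle$ be its bilinear form.

We use a Weil restriction of the kind that occurs in the descent on
Ch\^atelet surfaces \cite{CSS}. Let $Z$ be the variety over $F$ with
coordinates $t\in F$, $z_0\in F^l$ and $z_1\in L^l$, defined by
\begin{equation}\label{eq:Z}
\phi(z_1)=(1-t/\alpha)\,\phi(z_0),\qquad P(t)\,\phi(z_0)\neq0.
\end{equation}
It is smooth over an open subset of the $(t,z_0)$-space, and its fibers
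are Weil restrictions of smooth affine quadrics. So $Z$ is integral, and
its function field $F(Z)$ is regular over $F'$.

We claim that $Z$ is rational over $F$. Put $w=z_1-z_0\in L^l$ and
$u=t\,\phi(z_0)$. The equation becomes
$$
2\langle z_0,w\rangle+\phi(w)+u/\alpha=0.
$$
For fixed $w$, this is a system of $d$ affine linear equations in
$(z_0,u)$. It has rank $d$ when the $l$ components of $w$ span $L$. That
condition holds at some geometric point of $Z$. Indeed, over an algebraic
closure $z_1$ consists of $d$ vectors, each moving on a quadric that lies
in no affine hyperplane. Since $l\geq d$, their differences with $z_0$ can
be chosen linearly independent. Thus $Z$ is birational to a bundle of
affine spaces over an open subset of the $w$-space, which proves the
claim.

Put $S'=S\cdot_FF(Z)$. This field is rational over $\R$ and regular over
$F'$. It is $U'$-positive by \eqref{eq:roots} and \eqref{eq:Z}. By
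Pfister's theorem, the nonzero sums of $l$ squares in a field form a group
\cite{La}. So the quadric \eqref{eq:Z} in the variable $z_1$ has a point
over $L\otimes_FE(z_0)$, and it is rational there. It follows that
$E\cdot_{F'}F(Z)$ is rational over $E$. Therefore $E\cdot_{F'}S'$ is
rational over $E\cdot_FS$, and unirational over $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:squares}]
The polynomial $f$ changes sign, so $Q_k$ is integral. It is smooth along
its nonempty real locus. Hence its function field $E$ is formally real.

Suppose that $W$ is connected. By Theorem~\ref{th:main} and
Lemma~\ref{le:lifting}, the region $U=\{f>0\}$ has the lifting property.
The field $E$ is $U$-positive. So there is a $U$-positive extension
$S=\R(p_1,\dots,p_q)$ of $F$, with the $p_i$ algebraically independent,
and an $F$-embedding of $S$ in a rational extension of $E$. Write
$$
x=x(p),\qquad f(x(p))=|z(p)|^2,\qquad z(p)\in S^K,
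$$
with $K\geq k$. Specialize the variables of the rational extension of $E$
to general real values. We obtain a rational map
$s_0\colon Q_k\dashrightarrow\A^q$ such that $z\circ s_0$ is defined and
$x\circ s_0=x$.

The two vectors $z\circ s_0$ and $(y,0)$ of $E^K$ have the same sum of
squares $f$. Replacing $z$ by $-z$ if necessary, we may assume that their
difference $w_0$ is nonzero. Then $|w_0|^2\neq0$, as $E$ is formally real,
and the reflection along $w_0$ exchanges them. Define
$$
h(p,w)=\Bigl(x(p),\ z(p)-2\frac{\langle z(p),w\rangle}{|w|^2}\,w\Bigr),
\qquad s=(s_0,w_0).
$$
Then $h$ is a rational map from $\A^{q+K}$ to $Q_K$, and $h\circ s$ is the
inclusion.

Conversely, suppose that (2) holds and that $W$ is not connected. Choose a
polynomial $g(x)$ with $1\leq|g|\leq2$ on $W$ that takes both signs on
$W$. Then $g\circ h$ is a unit on $\R^N$, so it has constant sign at the
real points where $h$ is defined. But the real points where $h\circ s$ is
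defined are dense in $Q_k(\R)$, which projects onto $W$. So $g\circ h$
takes both signs, a contradiction.
\end{proof}

We finish by showing that the number of squares has to grow. The argument
is an instance of the method of Colliot-Th\'el\`ene and Ojanguren
\cite{CTO}.

\begin{prop}\label{pr:annulus}
Let $f=f_1f_2$, where $f_1=x_1^2+x_2^2-1$ and $f_2=2-x_1^2-x_2^2$. If
$k=2^j$ with $j\geq1$, then $Q_k$ is not retract rational over $\R$.
\end{prop}

\begin{proof}
Let $F=\R(x_1,x_2)$, let $E=\R(Q_k)$, and consider the Galois cohomology
class $\gamma=(-1)^j\cup(f_1)\in H^{j+1}(F,\F_2)$. The kernel of
restriction from $F$ to $E$ in this degree is generated by
$(-1)^j\cup(f)$ \cite[Theorem~2.1]{OVV}. Orderings of $F$ with $f_1<0$, or
with $f_2<0$, show that $\gamma$ is not in that kernel. So
$\gamma_E\neq0$. Since $f_1$ is positive for every ordering of $E$, we
also have $\gamma_E\neq(-1)^{j+1}$. Hence $\gamma_E$ does not come from
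$\R$.

Suppose that $\gamma_E$ has a nonzero residue at a discrete valuation $v$
of $E/\R$. Then $v(f_1)$ is odd, and the sum of $k$ squares is anisotropic
over the residue field. So $v(f)$ and $v(x_1^2+x_2^2)$ are even, and
$v(f_2)$ is odd. From $f_1+f_2=1$ we get $v(f_1)=v(f_2)<0$. But then
$v(x_1^2+x_2^2)=v(f_1)$ is odd, which is absurd.

Thus $\gamma_E$ is a nonconstant unramified class. A retract rational
variety has no such class \cite{Me}.
\end{proof}

\end{document}
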